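\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\tilde{\X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Kinf}{K_{\infty,\infty}}
\newcommand{\Kc}{K^{\mathrm{c}}}

\title[Class numbers over metabelian extensions]{Class numbers over metabelian extensions:\\ a counterexample and a corrected estimate}
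\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-commutative Iwasawa theory, class numbers, CM fields}
\subjclass[2020]{11R29 (primary), 11R23 (secondary)}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Consider a $\Zp\rtimes\Zp$-extension of a number field in which the only prime above $p$ is totally ramified. The main theorem of Lei's \emph{Estimating class numbers over metabelian extensions} asserts that the $p$-exponent of the class number of the $n$-th layer is $\tau np^n+O(p^n)$, where $\tau$ is the rank of an Iwasawa module. We show that this is false as stated: in an explicit tower with $p=3$ and $\tau=6$, the exponent is exactly $6\times3^n-2n-4$. Under the original hypotheses, we give short proofs of the formula when $\tau=0$ and of a corrected formula for every $\tau$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and notation}\label{S:setup}
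We work in the two-dimensional case of the setting of \cite{lei}. Thus $p$ is an odd prime, $K$ is a number field, and $\Kinf/K$ is a Galois extension with group $G=H\rtimes\Gamma$, where $H=\langle h\rangle$ and $\Gamma=\langle\gamma\rangle$ are isomorphic to $\Zp$. Here $\langle\ \rangle$ denotes the closed subgroup generated. With $\Kc=\Kinf^H$, the standing hypotheses are:
\begin{itemize}
\item $K$ has only one prime $\p$ above $p$, and $\p$ is totally ramified in $\Kinf$;
\item finitely many primes of $K$ ramify in $\Kinf$, and each of them is finitely decomposed in $\Kc$.
\end{itemize}

Put $H_m=H^{p^m}$ and $G_{n,m}=H_m\rtimes\Gamma^{p^n}$, with fixed fields $K_{\infty,m}$ and $K_{n,m}$. For a finite $p$-group $N$, let $e(N)=\log_p\#N$. The $p$-class group of $K_{n,m}$ is denoted by $\X_{n,m}$, and $e_{n,m}=e(\X_{n,m})$.

Let $\M$ be the maximal unramified abelian pro-$p$ extension of $\Kinf$ and let $\X=\Gal(\M/\Kinf)$. Let $M_m$ be the analogous Galois group for $K_{\infty,m}$. These groups are written additively, and Galois groups act on them on the left by conjugation. Finally, $\Lambda(H)=\Zp[[H]]=\Zp[[T]]$ with $T=h-1$, and $\omega_m=h^{p^m}-1$.

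\subsection{Main results}
Suppose that $\X$ is finitely generated over $\Lambda(H)$, of rank $\tau$. The main theorem of \cite{lei}, Corollary~5.3, states that
\begin{equation}\label{eq:lei}
e_{n,n}=\tau\times np^n+O(p^n).
\end{equation}
This is also the case $r=1$ of a theorem of Liang and Lim on $\Zp^r\rtimes\Zp$-extensions \cite[Theorem~3.2.1]{LL}. Our aim was to find a simpler proof of \eqref{eq:lei}. We do not prove it at full strength, because at full strength it is false.

\begin{thm}[Theorem~\ref{thm:example}]
Let $p=3$. Let $F$ be the cubic subfield of $\QQ(\mu_{31})$ and let $F_\infty$ be the maximal pro-$3$ extension of $\QQ$ unramified outside $\{3,31\}$. Then $K=F(\mu_5)$ and $\Kinf=F_\infty(\mu_5)$ satisfy the hypotheses of \S\ref{S:setup}, and $\X$ is free of rank $\tau=6$ over $\Lambda(H)$. However,
\[
e_{n,n}=6\times3^n-2n-4\qquad\text{for all }n\ge0.
\]
\end{thm}

In this example, $K$ is abelian over $\QQ$ and $\Kc$ is its cyclotomic $\ZZ_3$-extension. No machine computation is involved.

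The proof of \eqref{eq:lei} in \cite{lei} uses the assertion, quoted there from \cite[Corollary~A.4]{DL}, that the characteristic polynomials of $\gamma$ on the modules $\X_{H_m}$ have irreducible factors of bounded degree. This would make Iwasawa's formula for $K_{\infty,m}/K_{0,m}$ valid from a layer independent of $m$. The assertion fails in our example (Remark~\ref{rk:gap}). What holds in general is that $\gamma^{p^{m+a}}$ acts trivially on $M_m/p$ for some constant $a$. This leads quickly to the following result.

\begin{thm}[Theorem~\ref{thm:corrected}]
Suppose that $\X$ is finitely generated over $\Lambda(H)$, of rank $\tau$.
\begin{enumerate}[(i)]
\item There is an integer $a\ge0$ such that, uniformly in $m,j\ge0$ and $n\ge m+a$,
\[
e_{n+j,m}-e_{n,m}=\tau\times jp^m+O(j+p^m).
\]
In particular, $e_{2n+a,n}-e_{n+a,n}=\tau\times np^n+O(p^n)$.
\item If $\tau=0$, then \eqref{eq:lei} holds.
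\item We have $e(\X_{n,n}/p^n)\le\tau\times np^n+O(p^n)$.
\end{enumerate}
\end{thm}

Part (iii) is already known in greater generality \cite[Corollary~6.2]{lei}, \cite{lim}; we include it because it takes one line. Two questions are left open. We do not know whether the inequality $e_{n,n}\le\tau np^n+O(p^n)$ always holds, although Remark~\ref{rk:module} shows that its analogue for abstract modules fails. Nor do we decide \eqref{eq:lei} for those towers $\QQ(\mu_{p^\infty},\sqrt[p^\infty]{\alpha})$ with $\alpha\in\ZZ$ that have $\tau>0$, if there are any.

The example draws on several earlier ideas. Hachimori and Sharifi \cite{HS} discovered, by means of Kida's formula \cite{kida}, that $\tau$ can be positive for CM towers. Their rank formula is our only input beyond class field theory and textbook Iwasawa theory. For $G\cong\Zp^2$, Cuoco and Monsky \cite{CM} showed that the coefficient of $np^n$ counts only certain special factors, of the form $g-1$ with $g\in G$, of the characteristic power series modulo $p$. The condition $b\notin\FF_3$ in Proposition~\ref{prop:structure} imitates the absence of such factors. The congruence in Lemma~\ref{lem:norm} is the familiar one for Coleman's norm operator \cite{coleman}. Twisted products like those in that lemma have been studied for towers of curves by Asvin~G \cite{asvin}.

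\section{Preliminary results}

Both lemmas in this section are standard; compare \cite[\S2]{lei} and \cite[\S13.3]{washington}.

\begin{lemma}\label{lem:descent}
Let $m,n\ge0$.
\begin{enumerate}[(i)]
\item We have $\X_{n,m}\cong M_m/(\gamma^{p^n}-1)M_m$.
\item The $\Gamma$-module $M_m$ is the quotient of $\X/\omega_m\X$ by the inertia groups at the primes of $K_{\infty,m}$ not above $p$. These are procyclic, and the number of non-trivial ones is bounded independently of $m$.
\item The group $\X_{G_{n,m}}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactly one prime ramifies in the $\Zp$-extension $K_{\infty,m}/K_{0,m}$, and it is totally ramified. For such extensions, (i) is \cite[Proposition~13.22]{washington}.

An inertia group above $\p$ gives a splitting $\Gal(\M/K)=\X\rtimes G$. Let $U$ be a closed subgroup of $G$ with fixed field $E\subset\Kinf$. Then $\Gal(\M/E)^{\ab}=\X_U\times U^{\ab}$, and the second factor is the inertia group of the only prime of $E$ above $p$. Hence $\X_U$ is the Galois group of the maximal abelian subextension of $\M/E$ unramified at $p$.

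If $U$ is open, this is an abelian extension of a number field with only tame ramification, at finitely many primes. It is finite by class field theory, which proves (iii).

Taking $U=H_m$ gives the first assertion of (ii). The inertia groups are tame, hence procyclic. Only finitely many primes of $\Kc$ ramify in $\Kinf$. Each has open inertia group in $H\cong\Zp$, and therefore finitely many primes of $\Kinf$ above it. This gives the bound.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\theta$ be an automorphism of a finitely generated $\Zp$-module $M$ that acts trivially on $M/p$. Then $(\theta^{p^j}-1)M=p^j(\theta-1)M$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Let $\Phi=1+\theta+\cdots+\theta^{p-1}=p+\sum_{i=2}^p\binom pi(\theta-1)^{i-1}$. Since $p\ge3$, we have $(\Phi-p)M\subset p^2M$. Thus $\Phi M=pM$ by Nakayama's lemma. Applying $\theta-1$ gives the case $j=1$, and the rest follows by induction.
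\end{proof}

\section{A counterexample}\label{S:example}

In this section $p=3$. Modulo $31$, the numbers $-1$ and $2$ are cubes, since they have orders $2$ and $5$. The number $3$ is not a cube, since $3^{10}\equiv25$.

\subsection{Description of the tower}
Let $F$ and $F_\infty$ be as in the introduction and put $\cG=\Gal(F_\infty/\QQ)$. The field $F_\infty$ is totally real. Let $\QQ_\infty$ be the cyclotomic $\ZZ_3$-extension of $\QQ$, with first layer $\QQ_1$. The next lemma is of a classical kind (see \cite[Chapter~11]{koch}), and we prove it directly.

\begin{lemma}\label{lem:tower}
\begin{enumerate}[(i)]
\item The decomposition groups at $3$ and at $31$ both equal $\cG$. The inertia groups are $G:=\Gal(F_\infty/F)$ and $\Gal(F_\infty/\QQ_\infty)$ respectively.
\item The Galois group of the maximal pro-$3$ extension of $\QQ_{31}$ maps isomorphically onto $\cG$. We may write
\[
\cG=\langle s\rangle\rtimes\langle\gamma\rangle\cong\ZZ_3\rtimes\ZZ_3,\qquad
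\gamma s\gamma^{-1}=s^{31},\qquad G=\langle s^3\rangle\rtimes\langle\gamma\rangle,
\]
where $s$ generates the inertia group at $31$ and $\gamma$ is a Frobenius element at $31$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Kronecker--Weber theorem, the maximal abelian subfield of $F_\infty$ is $F\QQ_\infty$. So the Frattini quotient of $\cG$ is $\Gal(F\QQ_1/\QQ)$. The prime $3$ ramifies in $\QQ_1$ and is inert in $F$. The prime $31$ ramifies in $F$ and is inert in $\QQ_\infty$, as $31\equiv4\bmod9$. Both decomposition groups therefore surject onto the Frattini quotient, so they equal $\cG$. The inertia groups are then normal with abelian quotients. Their fixed fields lie in $F\QQ_\infty$, and hence are $F$ and $\QQ_\infty$. This proves (i).

By the theory of tame ramification, the local group in (ii) has the displayed structure, with $\gamma$ any Frobenius element. It surjects onto $\cG$, and $31$ has infinite residue degree in $F_\infty$. For injectivity, it remains to see that $31$ has infinite ramification index in $F_\infty$. Put
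\[
\alpha=\frac{2+3\sqrt{-3}}{2-3\sqrt{-3}},\qquad L=\QQ\left(\mu_{3^\infty},\sqrt[3^\infty]{\alpha}\right).
\]
The numerator of $\alpha$ has norm $31$, and $\bar\alpha=\alpha^{-1}$. Hence $L/\QQ$ is Galois, unramified outside $\{3,31\}$ and infinitely ramified at $31$. The $3$-power roots of $\alpha^{\pm1}$ form a Galois-stable set of generators of $L$. All have absolute value $1$, so complex conjugation inverts them and is central in $\Gal(L/\QQ)$. Thus the maximal real subfield $L^+$ is Galois over $\QQ$, with group isomorphic to the pro-$3$ group $\Gal(L/\QQ(\sqrt{-3}))$. Therefore $L^+\subset F_\infty$, as required.

Finally, $G$ is normal of index $3$, and $\langle s\rangle G=\cG$ because $F\cap\QQ_\infty=\QQ$. We may therefore choose $\gamma\in G$, and then $G=\langle s^3\rangle\rtimes\langle\gamma\rangle$.
\end{proof}

Let $\zeta$ be a primitive fifth root of unity, $k=\QQ(\zeta)$ and $\Delta=\Gal(k/\QQ)\cong\ZZ/4$. The field $k$ has class number one and unit group $\mu_{10}\times(\zeta^2+\zeta^3)^{\ZZ}$. In $k$, the prime $3$ is inert and $31$ splits completely. Set
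\[
K=kF,\qquad\Kc=K\QQ_\infty,\qquad\Kinf=kF_\infty.
\]
Then $\Gal(\Kinf/\QQ)=\Delta\times\cG$ and $\Gal(\Kinf/K)=G$, with $H=\langle s^3\rangle$ and $\Gamma=\langle\gamma\rangle$. The prime $3$ is inert in $K$ and totally ramified in $\Kinf/K$. The other ramified primes are the four above $31$, and they are inert in $\Kc/K$. So all the hypotheses of \S\ref{S:setup} hold.

\subsection{Algebraic structure of $\X$}
Let $c\in\Delta$ be complex conjugation, and denote its eigenspaces by superscripts $\pm$. Put $\cO=\ZZ_3[\Delta]/(1+c)\cong\ZZ_3[\sqrt{-1}]$, so that $\cO/3=\FF_9$.

\begin{lemma}\label{lem:split}
There is a splitting $\Gal(\M/\QQ)=\X\rtimes(\Delta\times\cG)$ under which $G$ is an inertia group at $3$.
\end{lemma}
\begin{proof}
Let $\M_0/\Kinf$ be the subextension of $\M$ with group $\X_\Delta$. It is Galois over $\QQ$, and $\Gal(\M_0/F_\infty)=\X_\Delta\times\Delta$ since $\#\Delta$ is prime to $3$. The fixed field of $\Delta$ in $\M_0$ is a pro-$3$ Galois extension of $\QQ$. It is unramified outside $\{3,31\}$, because the inertia groups at $5$ in $\Gal(\M/\QQ)$ have order $4$. So it equals $F_\infty$, and $\X^\Delta\cong\X_\Delta=0$.

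Let $I\subset D\subset\Gal(\M/\QQ)$ be the inertia and decomposition groups of a prime above $3$. They surject onto $G$ and $\Delta\times\cG$. Since $D/I$ is abelian, $[D,D\cap\X]\subset I\cap\X$, which is trivial. Hence $D\cap\X\subset\X^\Delta=0$, and $D$ is the required complement.
\end{proof}

For $t\in\{2,4,8,16\}$ and $u\in\ZZ[\zeta]$, let $u(t)\in\FF_{31}$ be the image of $u$ under $\zeta\mapsto t$. The kernel for $t=2$ is $\fl=(2-\zeta)$, as $2-\zeta$ has norm $31$. Fix a prime of $\M$ above $\fl$. By Lemma~\ref{lem:tower}(ii), its decomposition group in $\Gal(\M/k)=\X\rtimes\cG$ maps isomorphically onto $\cG$. Let $(x,s)$ and $(y,\gamma)$ be the elements above $s$ and $\gamma$. The first generates the inertia group and the second is a Frobenius element. Expanding the relation $(y,\gamma)(x,s)(y,\gamma)^{-1}=(x,s)^{31}$ gives
\begin{equation}\label{eq:tame}
\gamma x=(1+s+\cdots+s^{30})x+(s^{31}-1)y.
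\end{equation}

\begin{lemma}\label{lem:ray}
The $\Delta$-module $\X_\cG$ is isomorphic to $\cO/3$, and the images of $x$ and $y$ form a basis of it over $\FF_3$.
\end{lemma}
\begin{proof}
Let $k'$ be the maximal abelian pro-$3$ extension of $k$ unramified outside $31$, and let $R=\Gal(k'/k)$. By Lemma~\ref{lem:tower}(ii), the extension $k'\Kinf/\Kinf$ is unramified above $31$ as well, so $k'\subset\M$. Thus $R$ is the quotient of $\Gal(\M/k)^{\ab}=\X_\cG\times\cG^{\ab}$ by the inertia group of the only prime above $3$. That is,
\[
R=\X_\cG\times\cG/G.
\]
On the other hand, class field theory identifies $R$ with the quotient of
\[
(\ZZ[\zeta]/31)^\times\otimes\ZZ_3\cong\FF_3[\Delta]\cong\FF_3\oplus\FF_3(\varepsilon)\oplus\cO/3
\]
by the image of the units, where $\varepsilon$ is the quadratic character of $\Delta$. The group $\ZZ[\zeta]^\times\otimes\ZZ_3$ is generated by $u=\zeta^2+\zeta^3$, and $\Delta$ acts on it through $\varepsilon$. Since $u(2)=2^2\times3$ is not a cube, its image is all of $\FF_3(\varepsilon)$. Hence $R\cong\FF_3\oplus\cO/3$, and $\X_\cG=R^-\cong\cO/3$.

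The inertia groups above $31$ generate $R$ and are conjugate under $\Delta$, so $x$ is non-zero in $R^-$. Now define a cubic ray class character of $k$ by
\[
\eta\bigl((u)\bigr)=u(4)/u(8)\in\FF_{31}^\times/(\FF_{31}^\times)^3\qquad\text{whenever }u(4)u(8)\ne0.
\]
We have $u(8)=\bar u(4)$, and $u/\bar u\in\mu_{10}$ when $u$ is a unit. So $\eta$ is well defined and factors through $R^-$. It is unramified at $\fl$, whence $\eta(x)$ is trivial. But
\[
\eta(y)=\eta(\fl)=\frac{2-4}{2-8}=\frac13
\]
is not a cube. Therefore $y\notin\FF_3x$ in $R^-$.
\end{proof}

We shall use the following rank formula \cite[Theorem~1.2]{HS}.

\begin{theorem}[Hachimori--Sharifi]\label{thm:HS}
Let $p$ be odd and let $L/E$ be a $p$-adic Lie extension of CM fields, with $E$ a number field. Suppose that its Galois group is pro-$p$, torsion-free and of dimension at least $2$, that finitely many primes ramify, and that $L$ contains the cyclotomic $\Zp$-extension $E_\infty$. Suppose also that $\mu^-(E_\infty/E)=0$. Then the minus part of the Galois group of the maximal unramified abelian pro-$p$ extension of $L$ has rank
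\[
\lambda^-(E_\infty/E)-\delta+\#Q
\]
over $\Zp[[\Gal(L/E_\infty)]]$. Here $\delta=1$ if $\mu_p\subset E$ and $\delta=0$ otherwise, and $Q$ is the set of primes of $E_\infty^+$ not above $p$ that split in $E_\infty$ and ramify in $L^+$.
\end{theorem}

Put $S=s-1$ and $\nu_m=(s^{3^{m+1}}-1)/(s-1)$.

\begin{prop}\label{prop:structure}
\begin{enumerate}[(i)]
\item The module $\X$ is free of rank one over $\cO[[S]]$, with generator $x$. In particular, it is free of rank $6$ over $\Lambda(H)$.
\item We have $\gamma x=f(S)x$, where $f\equiv1+bS\bmod(3,S^2)$ with $b\in\FF_9\setminus\FF_3$.
\item We have $M_m=\X/\nu_m\X$ for all $m\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ray} and Nakayama's lemma for compact modules, $\X^+=0$ and $x$ generates $\X$ over $\cO[[\cG]]$. By \eqref{eq:tame}, $\gamma x\equiv31x\bmod S\X$, so $x$ generates $\X/S\X$ over $\cO$. Nakayama's lemma now gives $\X=\cO[[S]]x$.

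Apply Theorem~\ref{thm:HS} to $\Kinf/k$. Since $k$ has class number one and only one prime above $3$, all layers of $k\QQ_\infty/k$ have class number prime to $3$ \cite[Proposition~13.22]{washington}. So $\mu^-=\lambda^-=0$. Also $\delta=0$, and $Q$ consists of the two primes of $\QQ_\infty(\sqrt5)$ above $31$. Hence $\X$ has rank $2$ over $\ZZ_3[[S]]$. Every proper quotient of the domain $\cO[[S]]$ has rank $0$, so $\X$ is free on $x$. As $H=\langle s^3\rangle$, this proves (i).

Write $y=B(S)x$ and let $b=B(0)\bmod3$. Lemma~\ref{lem:ray} says that $b\notin\FF_3$. By \eqref{eq:tame},
\[
f=\frac{(1+S)^{31}-1}{S}\,(1+SB(S))\equiv(31+465S)(1+bS)\equiv1+bS\mod(3,S^2).
\]
This proves (ii).

The field $K_{\infty,m}$ has four primes above $31$, permuted transitively by $\Delta$. An inertia group in $\Gal(\M/K_{\infty,m})$ at one of them is generated by $(x,s)^{3^{m+1}}=(\nu_mx,s^{3^{m+1}})$. Lemma~\ref{lem:descent}(ii) gives $M_m=\X/(\omega_m\X+\cO\nu_mx)$. Since $\omega_m=S\nu_m$, we obtain (iii).
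\end{proof}

\subsection{Computing $e_{n,m}$}
Normalize the $3$-adic valuation by $\ord(3)=1$. For a root of unity $\xi$ of $3$-power order, define
\[
P_n(\xi)=\prod_{r=0}^{3^n-1}f\bigl(\xi^{31^r}-1\bigr).
\]

\begin{lemma}\label{lem:norm}
If $\xi$ has order $3^{j+1}$ and $n\ge j\ge0$, then $\ord(P_n(\xi)-1)=n-j+\frac12$.
\end{lemma}
\begin{proof}
Let $q=3^j$ and $\rho=\xi^q$, so that $(\rho-1)^2=-3\rho$. Since $31$ topologically generates $1+3\ZZ_3$, the sequence $\xi^{31^r}$ has period $q$ and runs through the roots of $Z^q-\rho$. In particular, $P_n(\xi)=P_j(\xi)^{3^{n-j}}$.

To compute $P_j(\xi)$ modulo $3\cO[\xi]$, we may truncate $f$ to a polynomial. Then $P_j(\xi)$ is a symmetric polynomial over $\cO$ in the roots of $Z^q-\rho$, hence a polynomial over $\cO$ in its coefficients. As $Z^q-\rho\equiv(Z-\xi)^q\bmod3$, it follows that
\[
P_j(\xi)\equiv f(\xi-1)^q\equiv1+b^q(\rho-1)\mod3\cO[\xi].
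\]
The second congruence uses $(\xi-1)^q\equiv\rho-1$ and $(\rho-1)^2\equiv0$.

Thus $z=P_j(\xi)-1$ has valuation $\frac12$, and $z^2/3$ has residue $-b^{2q}$. This residue is not $-1$, because $b\ne\pm1$. The identity
\[
(1+z)^3-1=3z\,(1+z+z^2/3)
\]
shows that $\ord(P_j(\xi)^3-1)=\frac32$. By the same identity, each further cubing raises the valuation by exactly $1$.
\end{proof}

\begin{theorem}\label{thm:example}
For the tower above, $\X$ is free of rank $6$ over $\Lambda(H)$ and
\[
e_{n,m}=6(n-m+1)\times3^m-2n-4\qquad(n\ge m\ge0).
\]
In particular $e_{n,n}=6\times3^n-2n-4$, and \eqref{eq:lei} is false.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:structure}, the first assertion holds and $M_m\cong\cO[[S]]/(\nu_m)$ is a free $\cO$-module of finite rank. Let $n\ge m$. Since $31^{3^n}\equiv1\bmod3^{m+1}$, the element $\gamma^{3^n}$ commutes with $s$ on $M_m$. It therefore acts as multiplication by $\prod_{r=0}^{3^n-1}f(s^{31^r}-1)$. Its eigenvalues over $\cO$ are the $P_n(\xi)$ with $\xi^{3^{m+1}}=1$ and $\xi\ne1$. As $\#\cO/3=3^2$, Lemmas~\ref{lem:descent}(i) and~\ref{lem:norm} give
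\[
e_{n,m}=2\sum_\xi\ord(P_n(\xi)-1)=2\sum_{j=0}^m2\times3^j\left(n-j+\tfrac12\right)=6(n-m+1)\times3^m-2n-4.\qedhere
\]
\end{proof}

\begin{remark}
The analytic class number formula gives an independent check at the bottom layer. Let $\chi$ be a quartic character modulo $5$ and $\psi$ a cubic character modulo $31$. Direct summation gives $B_{1,\chi}=(-3\pm\sqrt{-1})/5$ and $B_{1,\chi\psi}=\pm2\sqrt{-3}$. There are four characters $\chi\psi$, so the relative class number of $K$ has $3$-part $9$. This agrees with $e_{0,0}=2$.
\end{remark}

\begin{remark}\label{rk:gap}
By Lemma~\ref{lem:norm} with $n=j=m$, some eigenvalue $\beta$ of $\gamma$ on $M_m$ satisfies $\ord(\beta^{3^m}-1)=\frac12$. Since $\beta^{3^m}-1\equiv(\beta-1)^{3^m}\bmod3$, we get $\ord(\beta-1)=1/(2\times3^m)$. So the characteristic polynomial of $\gamma$ on $M_m$, and hence on $\X_{H_m}$, has an irreducible factor over $\ZZ_3$ of degree at least $2\times3^m$. This contradicts the first step in the proof of \cite[Corollary~5.3]{lei}.
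\end{remark}

\section{Estimating the growth of $e_{n,m}$ in general}

We return to the setting of \S\ref{S:setup} and assume that $\X$ is finitely generated over $\Lambda(H)$, of rank $\tau$. All constants depend only on the tower.

\begin{lemma}\label{lem:uniform}
There are integers $a,C\ge0$ such that, for all $m,j\ge0$:
\begin{enumerate}[(i)]
\item $\gamma^{p^{m+a}}$ acts trivially on $M_m/p$;
\item $\rank_{\Zp}M_m\ge\tau p^m-C$;
\item $e(M_m/p^j)\le\tau jp^m+C(j+p^m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\X/p$, and choose $a$ such that $\gamma^{p^a}$ acts trivially on the finite group $V/TV$. Since $\Gamma$ acts on $H$ through $1+p\Zp$, we have $\gamma T\gamma^{-1}\equiv T\bmod(p,T^2)$. So the surjections $T^i:V/TV\to T^iV/T^{i+1}V$ commute with $\gamma$, and $\gamma^{p^a}-1$ maps $T^iV$ into $T^{i+1}V$. Therefore
\[
(\gamma^{p^{m+a}}-1)V=(\gamma^{p^a}-1)^{p^m}V\subset T^{p^m}V=\omega_mV.
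\]
As $M_m/p$ is a quotient of $V/\omega_mV$, this proves (i).

The fibre of $\X$ at each of the $p^m$ roots of $\omega_m$ has dimension at least $\tau$. So $\X/\omega_m\X$ has $\Zp$-rank at least $\tau p^m$, and (ii) follows from Lemma~\ref{lem:descent}(ii).

For (iii), it suffices to bound $e(\X/(p^j,\omega_m))$. The quotient of $\X$ by a free submodule of rank $\tau$ is torsion. Hence $\X$ has a finite filtration with one graded piece $\Lambda(H)^\tau$ and all others of the form $\Lambda(H)/\mathfrak q$, with $\mathfrak q$ a non-zero prime ideal. By right exactness, it is enough to add the contributions of the pieces. The free piece contributes $\tau jp^m$. A piece with $p\in\mathfrak q$ contributes at most $p^m$. Any other piece is finitely generated over $\Zp$ and contributes $O(j)$.
\end{proof}

\begin{theorem}\label{thm:corrected}
Let $a$ be as in Lemma~\ref{lem:uniform}.
\begin{enumerate}[(i)]
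\item For $m,j\ge0$ and $n\ge m+a$, we have $e_{n+j,m}-e_{n,m}=\tau\times jp^m+O(j+p^m)$.
\item If $\tau=0$, then $e_{n,n}=O(p^n)$.
\item We have $e(\X_{n,n}/p^n)\le\tau\times np^n+O(p^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:descent}(i), $N=(\gamma^{p^n}-1)M_m$ has index $p^{e_{n,m}}$ in $M_m$. Lemmas~\ref{lem:uniform}(i) and~\ref{lem:power} give $(\gamma^{p^{n+j}}-1)M_m=p^jN$. Hence
\[
e_{n+j,m}-e_{n,m}=e(N/p^jN)=j\rank_{\Zp}M_m+e(N[p^j]).
\]
Since $N[p^j]\subset M_m[p^j]$, this lies between $j\rank_{\Zp}M_m$ and $e(M_m/p^j)$. Now apply parts (ii) and (iii) of Lemma~\ref{lem:uniform}.

(ii) Let $\X(p)$ be the $\Zp$-torsion submodule of $\X$ and let $\tX=\X/\X(p)$. By Lemma~\ref{lem:descent},
\[
e_{n,n}\le e(\X_{G_{n,n}})\le e(\X(p)/\omega_n)+e(\tX_{G_{n,n}}).
\]
The first term is $O(p^n)$, since $\X(p)$ has a finite filtration by quotients of $\FF_p[[T]]$. As $\tau=0$, the module $\tX$ is finitely generated over $\Zp$, so some $G_{r,r}$ acts trivially on $\tX/p$. We have $\tX_{G_{n,n}}=\tX/J_n$, where
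\[
J_n=(h^{p^n}-1)\tX+(\gamma^{p^n}-1)\tX.
\]
Lemma~\ref{lem:power} gives $J_n=p^{n-r}J_r$ for $n\ge r$, and $J_r$ has finite index by Lemma~\ref{lem:descent}(iii). So the second term is $O(n)$.

(iii) The group $\X_{n,n}/p^n$ is a quotient of $M_n/p^n$, and Lemma~\ref{lem:uniform}(iii) applies.
\end{proof}

\begin{remark}\label{rk:module}
For an abstract $G$-module of positive $\Lambda(H)$-rank, finiteness of the $G_{n,n}$-coinvariants gives no bound on their growth. Suppose that $\gamma h\gamma^{-1}=h^{1+p}$, take any integers $1\le c_0<c_1<\cdots$, and put $g=\sum_{i\ge0}p^{c_i}h^{p^i}$. Let $\gamma$ act semilinearly on $W=\Lambda(H)$ with $\gamma\cdot1=\exp(g)$.

If $\xi$ has order $p^m$ with $m\le n$, then $\sum_{r=0}^{p^n-1}\xi^{p^i(1+p)^r}$ equals $0$ for $i\le m-2$ and $p^n\xi^{p^i}$ otherwise. So the eigenvalue of $\gamma^{p^n}-1$ on $W/\omega_n$ at $h=\xi$ has valuation $n+c_{\max(m-1,0)}$. Thus $W$ has rank one and every $W_{G_{n,n}}$ is finite, but $e(W_{G_{n,n}})\ge c_{n-1}$ for $n\ge1$. We do not claim that such modules arise from number fields.
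\end{remark}

\end{document}
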